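# Consistent Planning in Markov Decision Processes Is Uncomputable Without Expected Utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker who follows cumulative prospect theory (CPT) may later abandon the plan she prefers now. The standard response, due to Strotz, is *consistent planning*: she picks the best plan among those she will actually carry out. Brihaye, Chatterjee, Mohr and Weininger solved Markov decision processes (MDPs) with CPT for a decision-maker who can commit to a plan, and left the dynamic case open.

We prove a dichotomy for all smooth monotone preferences over lotteries. Under expected utility, consistent planning in a finite stopping MDP is a linear program. Under every other such preference, no algorithm approximates the value of the best consistent plan to within a fixed positive error. Three outcomes suffice, and the MDP can be required to end after two steps in expectation. The result covers CPT with every non-linear smooth weighting function of positive derivative. For the Tversky–Kahneman functions and for mean–variance preferences, it also holds when the decision-maker may randomize.

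## I. Introduction

*Planning under Risk.* A plan for a sequence of risky decisions is carried out step by step, and at each step the decision-maker can reconsider. Under expected utility she never wants to. Under cumulative prospect theory (CPT) [2], [3], she often does.

**Example I.1 (Motivating example).** A raffle ticket wins with probability 10%. The winner chooses between 38€ in cash and a coin flip for 100€. With the standard CPT parameters, the plan "flip the coin" is worth 7.6 before the draw, and the plan "take the cash" only 4.6. After winning, the cash is worth 24.6 and the coin flip 24.2. So the ticket holder plans to flip the coin and then takes the cash. If she foresees this, she values the ticket at 4.6. △

*Static and Dynamic Semantics.* Brihaye, Chatterjee, Mohr and Weininger [1] study Markov decision processes (MDPs) under the *static* semantics, where a strategy is fixed once and never reconsidered. They approximate its value, 7.6 in the example, in exponential time, and name a *dynamic* semantics as an open direction.

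The established dynamic semantics in economics is consistent planning [4], [5], also called sophisticated choice. Each decision is made by a separate *self*, who evaluates the remaining lottery and correctly predicts the later selves. The dynamic value is the value of the best plan from which no self deviates. This model is widely used for preferences outside expected utility [6], including CPT [7] and mean–variance [8].

*Our contribution.* We work in the model of [1]: finite MDPs with weighted reachability objectives.

- First, among smooth monotone preferences, expected utility is the only one whose dynamic value can be approximated by an algorithm (Thm. IV.4). The preference is fixed and arbitrary, and the input is just the MDP.
- Second, for all the other preferences, even approximately optimal consistent plans need infinite memory (Cor. IV.5).
- Third, the error that cannot be achieved is large. It is any number below half the largest preference reversal of the kind in Ex. I.1 (Thm. V.2).

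These results concern deterministic plans, as in [4], [5]. The first two extend to randomizing selves for the standard CPT functions and for mean–variance (Cor. V.1).

*Technical contributions.* Near any lottery, a smooth preference is almost linear [9]. Outside expected utility, the linear approximation changes direction from one lottery to another. An MDP can place each self near a lottery of our choice, so we can make it apply a prescribed linear test to a small perturbation (Sec. III).

These tests are never exact, because we know almost nothing about the preference. We therefore encode numbers in the *order of magnitude* of a perturbation, and simulate a counter machine in a way that tolerates a fixed relative error in every test (Sec. IV). A final chain of selves makes the outcome at arbitrarily small scales visible in the initial state.

### Related Work

*Dynamic Choice.* That dynamic consistency forces expected utility, under natural further axioms, is classical [10], [6]. Consistent planning is the usual way to keep other preferences. Our theorem shows what this costs computationally.

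*Algorithms beyond Expected Utility.* On finite decision trees, optimizing rank-dependent utility over pure plans is NP-hard [11], and compromises between the selves are studied in [12], [13]. Nested CPT [14] applies the CPT-function at every transition. In [1] it is asked whether this captures a dynamic view. By our result, no such recursion yields an approximation algorithm for consistent planning. Hardness results for other choice problems outside expected utility appear in [15].

*Undecidability in Games.* The closest results are the undecidability of constrained equilibria in stochastic multiplayer games [16] and of deterministic strategies in multi-objective games [17]. Both store counters in exponentially small probabilities, an idea we borrow. Those reductions choose many linear payoff functions and rely on exact equalities between them. We have a single non-linear preference, which we cannot choose. We also use the description of equilibria by promised continuation values [18], an infinite version of the centipede game [19], and Conway's encoding of machines by affine maps on residue classes [20].

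## II. Preliminaries

### A. Prospects and Preferences

Fix outcomes $o_1<\dots<o_k$ with $k\ge3$. A *prospect* is a point of the probability simplex $\Delta\subseteq\mathbb R^k$. Interiors and balls are relative to the affine hull of $\Delta$. We write $e_i$ for the sure outcome $o_i$ and put $g=e_k-e_1$.

A *preference* is a continuous function $V:\Delta\to\mathbb R$. We use three properties.

- $V$ is *regular* if it is continuously differentiable on the interior of $\Delta$ and $\partial_gV>0$ there. Thus, moving probability from the worst outcome to the best is an improvement.
- $V$ is an *expected-utility preference* if $V(p)=F(\sum_i u_ip_i)$ for reals $u_i$ and a strictly increasing $F$.
- $V$ is *strictly quasi-convex* on a convex set if $V(tp+(1-t)q)<\max\{V(p),V(q)\}$ for all $p\ne q$ in the set and $0<t<1$.

For outcomes $0=o_1<o_2<o_3$, CPT is the preference
$$V(p)=u(o_2)\,w(p_2+p_3)+\bigl(u(o_3)-u(o_2)\bigr)\,w(p_3). \tag{1}$$
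The utility $u$ is strictly increasing with $u(0)=0$. The weighting function $w$ is an increasing bijection of $[0,1]$. The standard choices [2] are
$$u(x)=x^{0.88},\qquad w(x)=\frac{x^{0.61}}{\bigl(x^{0.61}+(1-x)^{0.61}\bigr)^{1/0.61}}. \tag{2}$$

### B. MDPs and Their Semantics

An MDP $\mathcal M$ has finitely many states and actions, rational transition probabilities, and an initial state $s_0$. It has $k$ absorbing *targets*, and reaching the $i$-th yields outcome $o_i$. All our MDPs are *stopping*: from every state, every strategy reaches a target almost surely. The probability of surviving $n$ steps then decays exponentially, at a computable rate that is uniform over strategies.

A *history* is a finite path $s_0a_0s_1\dots s_n$ ending in a non-target state. A *strategy* $\sigma$ maps each history to a distribution over available actions. It is *deterministic* if it always picks a single action.

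Let $P^\sigma(h)$ be the prospect obtained by following $\sigma$ after $h$. Let $P^\sigma(h,a)$ be the prospect obtained by playing $a$ after $h$ and following $\sigma$ afterwards. The static value of [1] is $\sup_\sigma V(P^\sigma(s_0))$.

### C. Dynamic Value and Problem Statement

**Definition II.1.** A deterministic strategy $\sigma$ is *consistent* if
$$V(P^\sigma(h))\ \ge\ V(P^\sigma(h,a)) \tag{3}$$
for all histories $h$ and available actions $a$. The *dynamic value* $\mathsf{DV}(\mathcal M)$ is the supremum of $V(P^\sigma(s_0))$ over consistent $\sigma$.

In the *randomized variant*, $\sigma$ may randomize, and (3) must also hold with any mixture of the prospects $P^\sigma(h,a)$ on the right.

For a fixed preference $V$, we consider the dynamic analogue of the problem in [1].

> **Dynamic value approximation problem**
>
> **Given** a stopping MDP $\mathcal M$ and rationals $\varepsilon>0$ and $v$.
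>
> **Return** true if $\mathsf{DV}(\mathcal M)>v+\varepsilon$, false if $\mathsf{DV}(\mathcal M)<v-\varepsilon$, and either answer otherwise.

## III. Mathematical Characterization

We first settle existence and the expected-utility case. We then show that every other regular preference can simulate systems of linear tests in the plane.

### A. Existence and Expected Utility

The next two lemmas use standard arguments (cf. [21]) and hold in both variants.

**Lemma III.1 (Existence).** *Consistent strategies exist, and the dynamic value is attained. If $V$ is computable, then "$\mathsf{DV}(\mathcal M)<v$" is semi-decidable.*

*Proof.* The strategies form a compact product space. Since $\mathcal M$ is stopping, every $P^\sigma(h,a)$ is continuous in $\sigma$. Let $\Sigma_n$ be the closed set of strategies that are consistent at all histories of length at most $n$. It is non-empty: fix the longer histories arbitrarily and use backward induction on the rest. Hence $\bigcap_n\Sigma_n$ is non-empty and compact.

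For a strategy $\sigma$, take the minimum of $V(P^\sigma(s_0))-v$ and of all differences between the two sides of (3) at histories of length at most $n$. Let $m_n$ be the maximum of this quantity over $\sigma$. It is a computable real, because choices beyond a computable depth have negligible influence. By compactness, $\mathsf{DV}(\mathcal M)<v$ holds exactly if some $m_n$ is negative. ∎

**Lemma III.2 (Expected utility).** *For an expected-utility preference, the dynamic value equals the static value. It is attained by a memoryless deterministic strategy, which a linear program yields.*

*Proof.* Condition (3) says that the expected utilities after the histories satisfy the Bellman equation. A memoryless deterministic strategy that is optimal from every state satisfies this equation. Such a strategy exists and is found by the classical linear program [22]. ∎

**Lemma III.3 (Changing slopes).** *Let $V$ be regular and not an expected-utility preference. Then there are $f=e_i-e_1$ and an interior point such that $\theta=\partial_fV/\partial_gV$ is non-constant on every ball around that point.*

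*Proof.* Otherwise, each ratio $\partial_{e_i-e_1}V/\partial_gV$ is locally constant, and hence equals a constant $u_i$ on the interior. Along the segment between interior points $p$ and $q$, the derivative of $V$ then has the sign of $\sum_iu_i(q_i-p_i)$. So $V$ is a strictly increasing function of $\sum_iu_ip_i$ on the interior, and by continuity on $\Delta$. ∎

### B. Signal Systems

A *signal* is a vector $z=(x,y)\in\mathbb R^2$, and $\|z\|$ is its maximum norm. A *test* is a linear form $\ell$ on $\mathbb R^2$ with $\ell(0,1)>0$.

**Definition III.4.** A *signal system* has finitely many nodes. Each node $s$ has a test $\ell_s$ and finitely many *rules*. A rule is a formal sum $d+\sum_t\lambda_t\,t$ over nodes $t$, where

- the weights $\lambda_t\ge0$ are rational and sum to at most $1/2$;
- the constant $d\in\mathbb Q^2$ satisfies $d=0$ or $\ell_s(d)<0$.

For $\kappa\in\mathbb R$, a *$\kappa$-solution* is a family of bounded sets $Z_s\subseteq\mathbb R^2$, each containing $0$, such that every non-zero $z\in Z_s$ satisfies
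$$\ell_s(z)\ge\kappa\|z\|\qquad\text{and}\qquad z=d+\sum_t\lambda_tz_t$$
for some rule of $s$ and some $z_t\in Z_t$.

For $\kappa>0$, a $\kappa$-solution passes its tests with room to spare, and a $(-\kappa)$-solution may narrowly fail them. A finite union of $\kappa$-solutions is a $\kappa$-solution.

### C. Connection between Signal Systems and Consistent Strategies

**Theorem III.5 (Embedding).** *Let $V$ be regular and not an expected-utility preference. Fix finite sets $L$ of tests and $D$ of constants. Let $\kappa>0$ be so small that $\ell(d)<0$ implies $\ell(d)<-\kappa\|d\|$ for all $\ell\in L$ and $d\in D$.*

*There are rational prospects $c_\ell$ for $\ell\in L$ and a rational injective linear map $J:\mathbb R^2\to\mathbb R^k$, with $J(0,1)$ a positive multiple of $g$, such that the following holds. Every signal system over $L$ and $D$ can be effectively turned into an MDP whose non-target states are its nodes. Writing $c_s=c_{\ell_s}$, we have:*

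1. *Every action reaches a target with probability at least $1/2$.*
2. *If $h$ ends in $s$, then $P^\sigma(h)=c_s+Jz^\sigma(h)$ for a unique signal $z^\sigma(h)$. If $\sigma$ is consistent, the sets $\{0\}\cup\{z^\sigma(h): h\text{ ends in }s\}$ form a $(-\kappa)$-solution.*
3. *If $z\neq0$ belongs to $Z_s$ in a $\kappa$-solution, then $V(c_s+Jz)>V(c_s)$, and some consistent strategy started in $s$ has prospect $c_s+Jz$.*

*If $V$ is strictly quasi-convex on some open ball, the same holds for the randomized variant.*

*Proof.* **Choosing the prospects.** By Lem. III.3, choose an open ball $\Omega$ in the interior on which $\theta$ is non-constant. Take it so small that $p\le2p'$ coordinate-wise for all $p,p'\in\Omega$. The set $\theta(\Omega)$ contains an open interval. Let $\theta_0$ be a rational in that interval.

Each $\ell\in L$ is a positive multiple of $y+m_\ell x$ for some $m_\ell$. Choose a rational $\zeta>0$ such that all numbers $\theta_0+\zeta m_\ell$ lie in $\theta(\Omega)$, and put
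$$J_0(x,y)=x(f-\theta_0g)+\zeta y\,g.$$
This map is injective, because $f$ and $g$ are independent when $\theta$ is non-constant. The derivative of $V$ at $c$ in direction $J_0(x,y)$ is
$$\zeta\,\partial_gV(c)\Bigl(y+\frac{\theta(c)-\theta_0}{\zeta}\,x\Bigr).$$
At some point of $\Omega$, this form equals $\mu_\ell\,\ell$ with $\mu_\ell>0$. On a small ball $\Omega_\ell\subseteq\Omega$ around that point, its value at $z$ differs from $\mu_\ell\ell(z)$ by at most $\mu_\ell\kappa\|z\|/2$.

Let $R=2\max_{d\in D}\|d\|$. Pick rational points $c_\ell\in\Omega_\ell$. Put $J=\eta J_0$, with a rational $\eta>0$ so small that $c_\ell+Jz\in\Omega_\ell$ whenever $\|z\|\le R$. For such $z$, the mean value theorem gives
$$\Bigl|\frac{V(c_\ell+Jz)-V(c_\ell)}{\eta\mu_\ell}-\ell(z)\Bigr|\le\frac\kappa2\|z\|. \tag{4}$$

**The MDP.** State $s$ has an action $\mathsf{stop}$, which moves to the targets with distribution $c_s$. It also has one action for each rule $d+\sum_t\lambda_tt$. This action moves to node $t$ with probability $\lambda_t$, and to the targets with the probabilities
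$$c_s+Jd-\sum_t\lambda_tc_t .$$
These are non-negative by the choice of $\Omega$, and they sum to $1-\sum_t\lambda_t$. This proves (1).

For such an action $a$ and a history $h$ ending in $s$,
$$P^\sigma(h,a)-c_s=Jd+\sum_t\lambda_t\bigl(P^\sigma(hat)-c_t\bigr). \tag{5}$$
Iterating (5) shows that $P^\sigma(h)=c_s+Jz^\sigma(h)$, where $z^\sigma(h)$ is the expected sum of the constants of the rules played after $h$. The same holds for $P^\sigma(h,a)$. All these signals have norm at most $R$, so all these prospects lie in $\Omega$.

**From strategies to solutions.** Let $\sigma$ be consistent and $z=z^\sigma(h)\ne0$. Then $\sigma$ plays a rule at $h$, and (5) gives the required decomposition of $z$. Since $\mathsf{stop}$ is available, $V(c_s+Jz)\ge V(c_s)$. By (4), $\ell_s(z)\ge-\kappa\|z\|$. This proves (2).

**From solutions to strategies.** Given a $\kappa$-solution, the strategy keeps a *promise* from the set $Z_s$ of the current state, initially $z$.

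- With promise $0$, it plays $\mathsf{stop}$.
- With a non-zero promise $d+\sum_t\lambda_tz_t$, it plays the corresponding rule, and the promise in successor $t$ is $z_t$.
- After any action other than the prescribed one, the promise becomes $0$.

By (5), the supremum over histories of the distance between promise and actual signal is at most half of itself. It is finite, so every promise is kept.

By (4), the prescribed action is worth at least $V(c_s)$, and strictly more if the promise is non-zero. Any other action yields $c_s+Jd$ with $d=0$ or $\ell_s(d)<-\kappa\|d\|$. By (4), this is worth at most $V(c_s)$. So the strategy is consistent, which proves (3).

**Randomization.** Choose $\Omega$ inside the ball where $V$ is strictly quasi-convex. There $V$ is not constant on any segment. As $k\ge3$, the argument of Lem. III.3 shows that some ratio $\theta$ is non-constant on $\Omega$.

In $\Omega$, a mixture of prospects that are not all equal is strictly worse than the best of them. Hence a consistent strategy only mixes actions with identical prospects, and the proof of (2) applies to any action in its support. For the same reason, the strategy built for (3) has no profitable mixed deviation. ∎

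*Key contribution.* After Thm. III.5, the preference plays no further role. It suffices to find signal systems whose behaviour is undecidable and is the same for margins $\kappa$ and $-\kappa$.

## IV. Computational Complexity

*Section Outline.* We build basic components (Sec. IV-A), use them to generate one signal for each number that does not witness the halting of a given machine (Sec. IV-B), and check that no sufficiently large number is missing (Sec. IV-C).

Fix $\rho=10^{-4}$. All tests and constants below come from finite sets that do not depend on the machine. We fix one $\kappa>0$ that is small enough for these sets, for Thm. III.5, and for the bound $\kappa\le\rho^3/36$.

A node $s$ *generates* a set $Y$ if $Z_s\subseteq Y$ in every $(-\kappa)$-solution and $Z_s=Y$ in some $\kappa$-solution.

### A. Sources and Gates

For $d\in\mathbb Q^2$ with non-zero first coordinate and an integer $j\ge1$, define the *sources*
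$$\langle d\rangle=\{0,d\},\qquad \langle d\rangle_j=\{0\}\cup\{\rho^{jm}d: m\ge0\}.$$

**Lemma IV.1 (Sources).** *Every source is generated by a node of a signal system, for all sufficiently small $\kappa$.*

*Proof.* Put $d'=(0,1)-d$, so that $d,d'$ is a basis. Take two nodes $s,s'$ with the following tests and rules:
$$\ell_s(ad+bd')=b+a/8,\qquad (d-\tfrac14d')+\tfrac14s',$$
$$\ell_{s'}(ad+bd')=a+b/8,\qquad (d'-\tfrac14d)+\tfrac14s .$$
Both tests are positive on $(0,1)=d+d'$ and equal $-1/8$ on their rule's constant. The sets $\{0,d\}$ and $\{0,d'\}$ form a $\kappa$-solution.

In a $(-\kappa)$-solution, a non-zero $z\in Z_s$ satisfies $z-d=(z'-d')/4$ for some $z'\in Z_{s'}$. Here $z'\neq0$, since otherwise $z$ fails the test. The same argument applies to $z'$, and so on forever. Boundedness gives $z=d$. So $s$ generates $\langle d\rangle$.

For $\langle d\rangle_j$, let $s$ generate $\langle2d\rangle$. Add a node $t$ with test $\ell_s$ and the two rules $\frac12s$ and $\rho^jt$. By boundedness, a non-zero signal of $t$ can use the second rule only finitely often in a row. So $t$ generates $\langle d\rangle_j$. ∎

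A *gate* is an expression
$$G=[\,\varphi:\ E_1\mid\dots\mid E_r\,],$$
where $\varphi=\min(\ell,\ell')$ is the minimum of two tests. Each *alternative* $E_i$ is a sum of at most two distinct operands. An operand is a source, or $\rho^mG'$ for a gate $G'$ and an integer $m\ge1$.

We implement a gate by two nodes. The inner node has test $\ell$ and one rule per alternative. In this rule, an operand $\rho^mG'$ gets weight $2\rho^m$. A source is replaced by its copy with vector $8d$ and gets weight $1/4$. The outer node, also called $G$, has test $\ell'$ and a single rule, which gives the inner node weight $1/2$.

Thus, for margin $\pm\kappa$, a non-zero signal $z$ of $G$ must be a sum of signals as prescribed by one alternative, and must satisfy $\varphi(z)\ge\pm\kappa\|z\|$.

### B. Encoding a Counter Machine

It is undecidable whether a two-counter machine halts when started with both counters zero [23]. We may assume that the machine first tests both counters and loops forever unless both are zero.

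For a location $q$, let $X_q$ be the set of integers $n\ge1$ with the following property. Write $n=2^{c_1}3^{c_2}5^{t}r$ with $r$ coprime to $30$. Then the machine, started in $q$ with counters $c_1,c_2$, does not reach the halting location within $t$ steps. For the initial location $q_0$:

> (∗) If the machine does not halt, $X_{q_0}$ contains every $n\ge1$. If it halts, $X_{q_0}$ misses $5^t$ for all large $t$.

For the halting location, $X_q$ is empty. For any other $q$, write $n=30j+i$ with $j\geq 0$ and $1\le i\le30$. If $5\nmid i$, then $n\in X_q$.

If $5\mid i$, one step of the machine leads to a location $q'$ and replaces $n$ by $\mu n/5$, where $\mu\in\{2,3,1,\frac12,\frac13\}$. Both $q'$ and $\mu$ depend only on $(q,i)$. With the integers $a=6\mu$ and $b=\mu i/5$, we get
$$30j+i\in X_q\iff aj+b\in X_{q'},\qquad 2\le a\le18,\quad 1\le b<i. \tag{6}$$

We use five *digits*
$$\mathsf E=(1,1),\quad \mathsf W=(-1,1),\quad \mathsf N=(1,3),\quad \mathsf S=(-2,-2),\quad \mathsf T=\mathsf N-\mathsf S=(3,5),$$
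and the functions $\varphi_\nu(x,y)=y-\nu x-|x|$ for $\nu\in\{-1,1,3\}$. Each $\varphi_\nu$ is the minimum of two tests. The number $n$ is represented by the signal $\rho^{4n}\mathsf N$.

For each instance of (6), introduce three gates:
$$\begin{aligned}
C&=\bigl[\varphi_3:\ \rho G_{q'}+\langle-\mathsf N+\rho\mathsf S\rangle_1\bigr],\\
A&=\bigl[\varphi_{-1}:\ \rho C+\langle\rho^{4b+2}\mathsf E\rangle\ \bigm|\ \rho^{119-4a}B+\langle-\mathsf W+\rho\mathsf E\rangle_1\bigr],\\
B&=\bigl[\varphi_1:\ \rho A+\langle-\mathsf E+\rho^{4a-1}\mathsf W\rangle_1\bigr].
\end{aligned}$$
For each location $q$, the gate $G_q$ uses $\varphi_1$. If $q$ is halting, it has no alternatives. Otherwise it has one for each $i$:
$$\langle\rho^{4i}\mathsf N\rangle_{120}\quad\text{if }5\nmid i,\qquad\qquad \rho^{4(i-b)-3}A+\langle-\mathsf E+\rho\mathsf T\rangle_1\quad\text{if }5\mid i,$$
where $A$ is the gate belonging to $(q,i)$.

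Intuitively, $C$ turns the input into a marker $\mathsf S$, and $A$ adds a larger leading digit. In each round through $B$ and $A$, the exponent of the leading digit grows by $4\cdot30$ and that of the marker by $4(30-a)$. The gate $G_q$ accepts when the two become adjacent, which implements (6).

**Lemma IV.2 (Arithmetic).** *The gate $G_q$ generates $G_q^*=\{0\}\cup\{\rho^{4n}\mathsf N:n\in X_q\}$.*

*Proof.* **Intended sets.** Fix an instance of (6). Let $j\ge0$, let $n$ range over $X_{q'}\cup\{\infty\}$, and read $\rho^\infty$ as $0$. Put
$$\alpha_j=4(30j+b)+2,\qquad \beta_j=4\bigl(n+(30-a)j\bigr)+3,$$
so that $\beta_j-\alpha_j=4(n-aj-b)+1$. Define
$$\begin{aligned}
C^*&=\{0\}\cup\{\rho^{4n+2}\mathsf S\},\\
A^*&=\{0\}\cup\{\rho^{\alpha_j}\mathsf E+\rho^{\beta_j}\mathsf S:\ n\ge aj+b\},\\
B^*&=\{0\}\cup\{\rho^{\alpha_j+4a}\mathsf W+\rho^{\beta_j+1}\mathsf S:\ n\ge a(j+1)+b\}.
\end{aligned}$$

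A *candidate* of a gate is a sum obtained from one of its alternatives, using elements of the starred sets and of the sources. It consists of at most four terms, each a digit times $\pm\rho^m$. Collect equal powers. Unless everything cancels, call the first non-zero coefficient the *leading digit*. We say the candidate is *accepted* if the gate's function $\varphi$ is positive on the leading digit, and *rejected* if it is negative.

**Claim.** Every non-zero candidate is accepted or rejected. The accepted ones are exactly the non-zero elements of the gate's starred set.

Four kinds of alternatives contain a source $\langle\cdot\rangle_1$. In each, the leading digit of the source is the negative of that of the other operand. If these two terms do not cancel, the leading digit of the candidate is $\pm\mathsf N$ under $\varphi_3$, $\pm\mathsf W$ under $\varphi_{-1}$, or $\pm\mathsf E$ under $\varphi_1$. The value is $-1$ in all cases, so the candidate is rejected. If they cancel, the following remains.

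- *In $C$:* the signal $\rho^{4n+2}\mathsf S$. It is accepted, as $\varphi_3(\mathsf S)=2$.
- *In $B$:* the signal $\rho^{\alpha_j+4a}\mathsf W+\rho^{\beta_j+1}\mathsf S$. The second exponent minus the first is $4(n-a(j+1)-b)+2\neq0$. Since $\varphi_1(\mathsf W)=1$ and $\varphi_1(\mathsf S)=-2$, it is accepted if $n\ge a(j+1)+b$ and rejected otherwise.
- *In $A$:* the signal $\rho^{\alpha_{j+1}}\mathsf E+\rho^{\beta_{j+1}}\mathsf S$ with $n\ge a(j+1)+b$. It is accepted, as $\varphi_{-1}(\mathsf E)=1$.
- *In $G_q$:* the signal $\rho^{4(i-b)-3}(\rho^{\alpha_j+1}\mathsf T+\rho^{\beta_j}\mathsf S)$. If $n>aj+b$, it is rejected, as $\varphi_1(\mathsf T)=-1$. If $n=aj+b$, it equals $\rho^{4(30j+i)}\mathsf N$ and is accepted, as $\varphi_1(\mathsf N)=1$.

Two kinds of alternatives are left. The first alternative of $A$ gives $\rho^{\alpha_0}\mathsf E+\rho^{\beta_0}\mathsf S$, where either term may be absent. We have $\alpha_0\ne\beta_0$ and $\varphi_{-1}(\mathsf S)=-6$. So exactly the elements of $A^*$ with $j=0$ are accepted, and the other non-zero candidates are rejected. The alternatives of $G_q$ with $5\nmid i$ give the signals $\rho^{4(30j+i)}\mathsf N$, all of which are accepted. Together with (6), this proves the claim.

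**Margins.** Digits have norm at most $5$. Each $\varphi_\nu$ is positively homogeneous and $5$-Lipschitz. Let a candidate $z$ have its leading digit at exponent $m$. Then $\|z\|\le20\rho^m$, and the later terms change $\varphi(z)$ by at most $100\rho^{m+1}\le\rho^m/2$. On the leading digit, $\varphi$ is a non-zero integer. Hence
$$\varphi(z)\ge\|z\|/40\ \text{ if $z$ is accepted},\qquad \varphi(z)\le-\|z\|/40\ \text{ if $z$ is rejected}. \tag{7}$$
By the claim and (7), the starred sets and the sources form a $\kappa$-solution.

**No other signals.** Consider any $(-\kappa)$-solution. Let $\xi<\infty$ be the supremum, over these gates and their signals, of the distance from the signal to the gate's starred set. Suppose $\xi>0$.

Take a non-zero signal $z$ of a gate. By Lem. IV.1, its source summand lies in the source. Its gate summand, if any, carries a factor of at most $\rho$. So there is a candidate $z^*$ with $e=\|z-z^*\|\le2\rho\xi$.

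If $z^*$ is zero or accepted, $z$ is within $2\rho\xi$ of the starred set. If $z^*$ is rejected, (7) gives
$$-\kappa\|z\|\le\varphi(z)\le\varphi(z^*)+5e\le-\|z\|/40+6e.$$
As $\kappa\le1/80$, we get $\|z\|\le480e\le960\rho\xi$. So $z$ is within $960\rho\xi$ of $0$, which belongs to the starred set.

Hence $\xi\le960\rho\xi<\xi$, a contradiction. Thus $\xi=0$. Since $G_q^*$ is closed, it contains every signal of $G_q$. ∎

### C. Checking All Scales

A halting computation removes only tiny signals from $G_{q_0}^*$. To detect this, we add two gates that must consume one signal of each scale in turn. Put $\gamma=\rho^3$ and
$$\psi(a\mathsf N+b\mathsf W)=\min\bigl(b-\tfrac\gamma2a,\ \tfrac32a-b\bigr),\qquad \psi'(a\mathsf N+b\mathsf W)=\psi(b\mathsf N+a\mathsf W).$$
All four linear forms are positive on $\mathsf N+\mathsf W=(0,4)$, so they are tests. Define
$$U=[\,\psi:\ \rho U'+\rho G_{q_0}\,],\qquad U'=[\,\psi':\ \rho U+\langle\rho^3\mathsf W\rangle_4\,].$$

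**Lemma IV.3 (Amplification).** *Let $z^\circ=\frac{\rho^5}{1-\gamma^2}(\mathsf N+\gamma\mathsf W)$.*

1. *If the machine does not halt, then $z^\circ\in Z_U$ in some $\kappa$-solution.*
2. *If $Z_U\ne\{0\}$ in some $(-\kappa)$-solution, then the machine does not halt, and $Z_U$ is infinite.*

*Proof.* We start with (2). Unfold a non-zero $z_0\in Z_U$ into signals $z_0,z_1,\dots$, alternately of $U$ and $U'$. If some $z_i$ is $0$, let all later summands be $0$. Write $\mathsf D_i=\mathsf N$ for even $i$ and $\mathsf D_i=\mathsf W$ for odd $i$. Then
$$\rho^iz_i=\rho^{i+1}z_{i+1}+t_i\mathsf D_i .$$
By Lems. IV.1 and IV.2, each $t_i$ is $0$ or has the form
$$t_i=\rho^{i+1+4n},\ n\in X_{q_0}\quad(i\text{ even}),\qquad\quad t_i=\rho^{i+3+4m},\ m\ge0\quad(i\text{ odd}). \tag{8}$$
So if $t_{i-1}$ and $t_i$ are non-zero, then $t_i/t_{i-1}=\rho^{3+4r}$ for an integer $r$.

Put $a_i=t_i+t_{i+2}+t_{i+4}+\cdots$. Since the signals are bounded,
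$$\rho^iz_i=a_i\mathsf D_i+a_{i+1}\mathsf D_{i+1}. \tag{9}$$
This vector has norm at most $3(a_i+a_{i+1})$, and $\kappa\le\gamma/36$. So the two tests imply
$$\tfrac\gamma4\,a_i\le a_{i+1}\le2a_i. \tag{10}$$
As $z_0\ne0$, all $a_i$ are positive.

Call $i$ *steep* if $a_{i+1}\le a_i/4$. Infinitely many indices are steep, because $0<a_i=O(\rho^i)$. Let $i\ge1$ be steep. By (10),
$$a_{i+2}\le2a_{i+1}\le a_i/2\qquad\text{and}\qquad a_{i+1}\le a_i/4\le a_{i-1}/2 .$$
Hence $a_i/2\le t_i\le a_i$ and $a_{i-1}/2\le t_{i-1}\le a_{i-1}$. Using (10) again, $t_i/t_{i-1}$ lies in $[\gamma/8,4]$. The only number $\rho^{3+4r}$ in this interval is $\gamma$. Therefore $t_i=\gamma t_{i-1}$ and $a_i\le2\gamma a_{i-1}$, so $i-1$ is steep as well.

It follows that every index is steep, and $t_i=\gamma^it_0>0$ for all $i$. Write $t_0=\rho^{1+4n_0}$. Then $t_{2j}=\rho^{2j+1+4(n_0+j)}$, so (8) gives $n_0+j\in X_{q_0}$ for all $j\ge0$. By (∗), the machine does not halt. Moreover, the signals $z_{2j}=\rho^{4j}z_0$ are distinct.

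For (1), put $t_i=\rho^{5+3i}$. This has the form (8), by (∗). Define $z_i$ by (9). These signals are bounded, and $z_0=z^\circ$. Since $a_{i+1}=\gamma a_i$, they pass both tests with margin $\kappa$. Adding them to the $\kappa$-solutions of Lems. IV.1 and IV.2 proves the claim. ∎

### D. The Dichotomy

**Theorem IV.4 (Dichotomy).** *Let $V$ be a regular preference over $k\ge3$ outcomes.*

1. *If $V$ is an expected-utility preference, the dynamic value equals the static value, and a linear program yields an optimal consistent strategy.*
2. *Otherwise, no algorithm solves the dynamic value approximation problem. This holds for fixed $\varepsilon$ and $v$ depending only on $V$, and for MDPs in which every action reaches a target with probability at least $1/2$.*
3. *If $V$ is strictly quasi-convex on some open ball, the conclusion of (2) also holds for the randomized variant.*

*Proof.* Part (1) is Lem. III.2. For (2) and (3), apply Thm. III.5 to the system above, with initial state $U$. The prospects $c_\ell$ and the map $J$ consist of finitely many rationals that do not depend on the machine. So the MDP $\mathcal M$ is computable from the machine.

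If the machine halts, every consistent strategy has signal $0$ at $U$, by Thm. III.5(2) and Lem. IV.3(2). Thus $\mathsf{DV}(\mathcal M)=V(c_U)$.

If it does not halt, Thm. III.5(3) and Lem. IV.3(1) give
$$\mathsf{DV}(\mathcal M)\ge V(c_U+Jz^\circ)>V(c_U).$$
Neither bound depends on the machine. Choose rationals $v$ and $\varepsilon>0$ such that $[v-\varepsilon,v+\varepsilon]$ lies strictly between them. An algorithm for the approximation problem would then decide halting. ∎

For computable $V$, Lem. III.1 gives the matching upper bound: in cases (2) and (3), the question "$\mathsf{DV}(\mathcal M)\ge v$" is co-RE-complete.

**Corollary IV.5 (Strategy Complexity).** *In cases (2) and (3), there is an MDP in which every finite-memory consistent strategy falls short of the dynamic value by a fixed positive amount.*

*Proof.* Use a machine that does not halt. A finite-memory strategy has finitely many signals. If it is consistent, Lem. IV.3(2) shows that its signal at $U$ is $0$. ∎

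## V. Robustness of Our Result

### A. CPT and Other Theories of Risk

**Corollary V.1.** *Over three outcomes, the dynamic value approximation problem is undecidable for:*

1. *CPT with any weighting function other than the identity that has a continuous positive derivative on $(0,1)$;*
2. *CPT with the standard functions (2), with or without randomization;*
3. *the mean–variance preference $\mathbb E-\lambda\,\mathrm{Var}$ with $0<\lambda(o_3-o_1)<1$, with or without randomization.*

*Proof.* For (1), the preference in Eq. (1) is regular. If it is an expected-utility preference, then $w'(x)/w'(y)$ is constant on $0<y<x<1$. Letting $y\to x$ shows that the constant is $1$, so $w$ is the identity.

For (2), write $c=0.61$. Then
$$\frac{w'(x)}{w(x)}=\frac cx-\frac{x^{c-1}-(1-x)^{c-1}}{x^c+(1-x)^c}.$$
The last fraction is at most $0$ for $x\ge1/2$, and at most $1/(2x)$ for $x\le1/2$. So $w'>0$. Also $w'(x)\to\infty$ as $x\to1$, so $w''>0$ on some interval. Where both $p_3$ and $p_2+p_3$ lie in this interval, $V$ is strictly convex.

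For (3), write $V=m_1-\lambda m_2+\lambda m_1^2$ in terms of the first two moments, which determine the prospect. We have
$$\partial_gV=(o_3-o_1)\bigl(1-\lambda(o_1+o_3-2m_1)\bigr)>0.$$
On a segment where $m_1$ varies, $V$ is strictly convex. On any other segment, it is strictly monotone. So $V$ is strictly quasi-convex, and Thm. IV.4(3) applies. ∎

Under the standard functions, multiplying all outcomes by $M$ multiplies all values by $M^{0.88}$. So if the outcomes are part of the input, no additive error at all can be guaranteed.

### B. The Size of the Error

For fixed outcomes, the proof of Thm. IV.4 gives a very small $\varepsilon$. One more self removes this weakness. Define the *reversal gap*
$$\Gamma(V)=\sup\bigl\{V(tp+(1-t)r)-V(tq+(1-t)r)\ :\ p,q,r\in\Delta,\ 0<t<1,\ V(p)<V(q)\bigr\}.$$

**Theorem V.2.** *Let $V$ be regular and let $\varepsilon$ be rational with $0<2\varepsilon<\Gamma(V)$. Then the dynamic value approximation problem for deterministic strategies is undecidable at precision $\varepsilon$.*

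*Proof.* As $\Gamma(V)>0$, $V$ is not an expected-utility preference. Choose interior $p,q,r$ and a weight $t$ with $V(p)<V(q)$ for which the difference above exceeds $2\varepsilon$. As a function of the weight, the difference is negative at $1$, so it vanishes at some $t'\in(t,1)$. Replace $p$ and $q$ by their $t'$-mixtures with $r$, and $t$ by $t/t'$. Now $V(p)=V(q)$, and the difference is unchanged.

Reflecting all tests and constants by $(x,y)\mapsto(-x,y)$ gives a second system satisfying Lem. IV.3, with $z^\circ$ reflected. Embed both systems with the same $J$. The two versions of $Jz^\circ$ sum to a positive multiple of $g$. So for one of them, the derivative of $V$ at $p$ in direction $Jz^\circ$ is positive. Use that system.

Take a small rational $\lambda>0$ such that $p-\lambda c_U$ has positive entries and $V(p+\lambda Jz^\circ)>V(p)$. Move $q$ slightly in direction $g$, and then round $p,q,r,t$ to rationals, so that
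$$V(p)<V(q)<V(p+\lambda Jz^\circ).$$

Add a state $s_1$ with two actions. One yields $q$. The other moves to $U$ with probability $\lambda$ and to the targets with probabilities $p-\lambda c_U$. A new initial state has a single action, which moves to $s_1$ with probability $t$ and otherwise yields $r$.

If the machine halts, the second action yields $p$ under every consistent strategy. So $q$ is chosen, and the dynamic value is $V(tq+(1-t)r)$. Otherwise, some consistent strategy chooses the second action and obtains $p+\lambda Jz^\circ$. The dynamic value is then at least $V(t(p+\lambda Jz^\circ)+(1-t)r)$.

For small $\lambda$ and small perturbations, these two numbers differ by more than $2\varepsilon$. Neither depends on the machine. ∎

For the standard CPT functions and the outcomes 0€, 38€ and 100€, Ex. I.1 gives $\Gamma(V)>2.8$. All values lie between $0$ and $57.6$, and no algorithm finds the dynamic value to within $1.4$.

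### C. Tolerant Selves

Our selves react to arbitrarily small gains, and this is necessary for the result. Call a deterministic strategy *$\tau$-consistent* if (3) holds up to an additive error $\tau$. Discretizing continuation values, in the spirit of [18], [24], gives the following.

**Proposition V.3.** *Let $V$ be computable. Given $\mathcal M$ and $\tau>0$, one can compute a finite-memory $\tau$-consistent strategy of value at least $\mathsf{DV}(\mathcal M)-\tau$.*

*Proof.* Let $T$ bound the expected number of steps from any state under any strategy. Choose $\eta$ such that $V$ varies by at most $\tau/4$ over distance $\eta T$. Partition $\Delta$ into finitely many cells of diameter at most $\eta$.

Let $\sigma$ be an optimal consistent strategy. Classify histories $h$ by their last state and the cell of $P^\sigma(h)$. Choose one representative per class, including the initial history. Define $\sigma'$ to store a representative $h$, play $\sigma(h)$, and after each step replace the extended history by its representative.

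Each replacement changes the prospect of $\sigma$ by at most $\eta$. So, for every action, the prospect of $\sigma'$ is within $\eta T$ of that of $\sigma$ at the stored history. Hence $\sigma'$ is $\tau/2$-consistent and has value at least $\mathsf{DV}(\mathcal M)-\tau/4$.

The memory size of $\sigma'$ has a computable bound. Enumerate all deterministic strategies within that bound, evaluating $V$ to precision $\tau/16$. Among those whose computed violations of (3) are at most $3\tau/4$, return the best. ∎

The returned strategy may be worth much more than any consistent one. By Thm. IV.4, outside expected utility no algorithm can choose $\tau$ small enough to prevent this.

## VI. Conclusion

Among regular preferences, expected utility is the only one that admits an algorithm for optimal consistent planning in finite MDPs. For CPT, this separates the two semantics raised in [1]: the static value can be approximated in exponential time, while the dynamic value cannot be approximated at all.

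Three cases remain open. For randomizing selves, our proof needs a region in which they dislike mixing, so it does not cover concave weighting functions. Piecewise linear preferences, such as conditional value-at-risk, offer only finitely many slopes on a fixed outcome set, so Thm. III.5 does not apply to them. Finally, the MDPs of Thm. IV.4 always have the trivial consistent strategy of stopping at once. We do not know whether *some* consistent strategy can be computed for every stopping MDP.
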